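\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the vanishing theorem]{A short proof of the vanishing theorem for positive orthogonal Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof that a compact K\"ahler manifold with positive orthogonal Ricci curvature carries no nonzero holomorphic $p$-form for any $p\ge 1$, and is therefore projective and simply-connected. This contains the vanishing theorem of Ni and Zheng, as well as its extension to all degrees by Ni. The vanishing follows from the classical Bochner formula for the ordinary norm and one averaging identity. The same identity also gives the rational connectedness.
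\end{abstract}

\maketitle

\section{Introduction}

Holomorphic forms on a compact K\"ahler manifold $M^m$ are known to vanish under several curvature conditions which give no sign to the Ricci tensor. In \cite{Yang}, Yang proved this for positive holomorphic sectional curvature. In \cite{NZ}, Ni and Zheng studied the complementary condition that the orthogonal Ricci curvature $\Ric^\perp$ is positive. Their main vanishing result (Theorem 1.7 there) asserts that $h^{2,0}=h^{m-1,0}=0$, that $M$ is projective, and that $M$ is simply-connected if $m\le 4$. They conjectured that $h^{p,0}=0$ for all $1\le p\le m$, which was confirmed by Ni \cite{Ni}. Later Tang \cite{Tang} obtained the projectivity in the quasi-positive case from an integral formula of Zhang and Zhang \cite{ZZ1}. In \cite{ZZ2}, Zhang and Zhang proved that $\Ric^\perp>0$ implies rational connectedness, as conjectured in \cite{NWZ}.

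The general arguments for $\Ric^\perp$ in these papers average the curvature over the unit sphere of a subspace of the tangent space, following Berger \cite{Berger}. Most of the work goes into producing the subspace. In \cite{NZ, Tang} a $2$-form is replaced by its highest nonzero wedge power, which a normal form shows to be decomposable. In \cite{Ni}, which has the simplest earlier proof known to us, the norm of the form is replaced by Whitney's comass. This function is in general only continuous, and the maximum principle is applied to it by a viscosity argument. In \cite{ZZ2} the subspace comes from the maximal rationally connected fibration. The purpose of this note is to show that no subspace is needed. After a weight is inserted in the average, the Bochner formula for $|s|^2$ applies directly to the given form $s$, in every degree at once.

We first fix the notation. Manifolds are connected, $m\ge2$ is the complex dimension, $T'M$ is the holomorphic tangent bundle and $\Omega$ is its dual. The sign of the curvature $R$ is such that the Fubini--Study metric is positively curved. In a unitary frame $\{E_i\}$ we have $R_{i\bar jk\bar l}=R_{k\bar ji\bar l}=R_{i\bar lk\bar j}$ and $\Ric_{i\bar j}=\sum_k R_{i\bar jk\bar k}$. For $X\in T'M$ put
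$$
Q(X)=|X|^2\Ric(X,\overline X)-R(X,\overline X,X,\overline X).
$$
The {\it orthogonal Ricci curvature} of a unit vector $X$ is $Q(X)$. Thus $\Ric^\perp\ge\kappa$ means that $Q(X)\ge \kappa|X|^4$ for all $X$, and $\Ric^\perp>0$ means that $Q(X)>0$ for all $X\neq0$.

\begin{theorem}\label{thm-main}
Let $(M^m,g)$, $m\ge 2$, be a compact K\"ahler manifold with $\Ric^\perp>0$. Then $H^0(M,\Omega^{\otimes p})=0$ for every $p\ge1$. In particular $h^{p,0}=0$ for $1\le p\le m$, and $M$ is projective and simply-connected.
\end{theorem}

These conclusions are known from \cite{NZ, Ni, ZZ2}. Our contribution is the proof, which rests on the following pointwise identity. Denote by $\mu$ the probability measure on $\mathbb C^m$ with density $\pi^{-m}e^{-|z|^2}$.

\begin{lemma}\label{lemma-avg}
Let $\{E_i\}$ be a unitary frame at a point of a K\"ahler manifold, and let $\lambda_i\ge0$ with $\sum_i\lambda_i=1$. For $z\in\mathbb C^m$ set
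$$
a_i=\frac{\lambda_i}{1+2\lambda_i},\qquad A=\sum_i a_i,\qquad X=\sum_i\sqrt{a_i}\,z_iE_i,\qquad w=\sum_i\lambda_i|z_i|^2 .
$$
Then
\begin{equation}\label{eq:avg}
2\int Q(X)\,w\,d\mu=\sum_j\,(1+A-4a_j)\sum_i\lambda_iR_{i\bar ij\bar j},
\end{equation}
and each coefficient $1+A-4a_j$ is nonnegative.
\end{lemma}

At a maximum of $|s|^2$ the Bochner formula gives numbers $\lambda_i$ for which every inner sum in (\ref{eq:avg}) is nonpositive, while the left hand side is positive. This is the whole proof of the vanishing.

\begin{remark}
{\rm If the nonzero $\lambda_i$ are all equal, (\ref{eq:avg}) reduces to the Berger average used in \cite{NZ, Ni}. The wedge power and the comass serve to reach this case. Averaging over vectors with unequal coefficients goes back to Royden \cite{Royden}. It is combined with the Bochner formula for the holomorphic sectional curvature in \cite{ZZ1} and \cite{DS}, and our use of the Bochner formula is the same as in \cite[Theorem 3.1]{DS}. For $\Ric^\perp$, the corresponding choice $a_i=\lambda_i$, $w=1$ leaves a term $\sum_i\lambda_i^2\Ric_{i\bar i}$ of unknown sign. The new point is the choice of $a_i$ and $w$ in Lemma \ref{lemma-avg}, which removes this term.}
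\end{remark}

Section 2 contains the complete proof of Theorem \ref{thm-main}. In Section 3, which is not needed for that proof, we use (\ref{eq:avg}) to recover the refinement for $2$-forms in Section 4 of \cite{NZ} and the rational connectedness theorem of \cite{ZZ2}.

\section{Proof of the vanishing theorem}

We begin with Lemma \ref{lemma-avg}.

\begin{proof}
The monomials $z^\alpha$ are orthogonal in $L^2(\mu)$, and $\int|z^\alpha|^2d\mu=\alpha!$. Inserting the factor $w$ preserves the orthogonality and multiplies this integral by $\sum_k\lambda_k(1+\alpha_k)$. Hence
$$
\int z_i\bar z_jz_k\bar z_l\,w\,d\mu=(1+\lambda_i+\lambda_k)(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
$$
Since $a_i(1+2\lambda_i)=\lambda_i$, we have $2a_ia_k(1+\lambda_i+\lambda_k)=\lambda_ia_k+a_i\lambda_k$. So the components $X_i=\sqrt{a_i}\,z_i$ satisfy
$$
2\int X_i\overline X_jX_k\overline X_l\,w\,d\mu=(\lambda_ia_k+a_i\lambda_k)(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
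$$
Contracting with $\Ric_{i\bar j}\delta_{kl}$ and with $R_{i\bar jk\bar l}$, we get
\begin{align}
2\int|X|^2\Ric(X,\overline X)\,w\,d\mu&=\sum_i(A\lambda_i+a_i+2a_i\lambda_i)\Ric_{i\bar i}
=(1+A)\sum_{i}\lambda_i\Ric_{i\bar i},\label{eq:ric}\\
2\int R(X,\overline X,X,\overline X)\,w\,d\mu&=4\sum_{i,j}\lambda_ia_jR_{i\bar ij\bar j}.\label{eq:hol}
\end{align}
The difference of these is (\ref{eq:avg}). Finally $\lambda_j\le1$ gives $a_j\le\frac13$, so $1+A-4a_j\ge1-3a_j\ge0$.
\end{proof}

Now we prove Theorem \ref{thm-main}. Recall the Bochner formula (cf. \cite[Ch.~III, Proposition 1.5]{Ko2}). A holomorphic section $s$ of a Hermitian holomorphic vector bundle $V$, with product $(\cdot,\cdot)$ and curvature $R^V$, satisfies
$$
\partial\bar\partial|s|^2(v,\bar v)=|\nabla_vs|^2-(R^V_{v\bar v}s,s),\qquad v\in T'M .
$$

Suppose that $s\not\equiv0$ is a holomorphic section of $\Omega^{\otimes p}$. Let $x_0$ be a maximum point of $|s|^2$, and scale $s$ so that $p|s|^2(x_0)=1$. Write $\iota^r_Y$ for the insertion of $Y$ in the $r$-th slot. The Hermitian form
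$$
\beta(Y,\overline Z)=\sum_{r=1}^p(\iota^r_Ys,\iota^r_Zs)
$$
on $T'_{x_0}M$ is nonnegative and has trace $p|s|^2=1$. Choose a unitary frame which diagonalizes it, with eigenvalues $\lambda_i$. The curvature acts on each slot of $s$ as minus the transpose of the curvature of $T'M$. Therefore at $x_0$, for every $j$,
\begin{equation}\label{eq:bochner}
0\ \ge\ \partial\bar\partial|s|^2(E_j,\overline E_j)=|\nabla_{E_j}s|^2+\sum_{i,k}R_{i\bar kj\bar j}\,\beta(E_k,\overline E_i)\ \ge\ \sum_i\lambda_iR_{i\bar ij\bar j}.
\end{equation}
Thus the right hand side of (\ref{eq:avg}) is nonpositive. The left hand side is positive, since $X\ne0$ and $w>0$ for almost every $z$. This contradiction proves that $H^0(M,\Omega^{\otimes p})=0$. As $p$-forms are skew-symmetric tensors, $h^{p,0}=0$.

The other two conclusions follow in the standard way, as in \cite{Ko, NZ, Ni}. By Kodaira's theorem \cite{Kod}, a compact K\"ahler manifold with $h^{2,0}=0$ is projective. For the fundamental group we first repeat Myers' argument. By compactness $\Ric^\perp\ge\kappa>0$ on $M$, and so also on its universal cover $\widetilde M$, which is complete. Let $\gamma:[0,\ell]\to\widetilde M$ be a minimizing geodesic of unit speed, and let $J$ be the complex structure. Choose parallel orthonormal fields $e_1,\dots,e_{2m-2}$ along $\gamma$, perpendicular to $\gamma'$ and $J\gamma'$. The sum of the sectional curvatures of the planes $e_k\wedge\gamma'$ is $Q\big((\gamma'-\sqrt{-1}J\gamma')/\sqrt2\big)\ge\kappa$. Summing the index form over the fields $\sin(\pi t/\ell)e_k$ gives
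$$
0\le\frac{\ell}{2}\left(\frac{(2m-2)\pi^2}{\ell^2}-\kappa\right).
$$
Hence $\widetilde M$ has bounded diameter, so it is compact and $\nu=|\pi_1(M)|$ is finite. What we have proved now applies to both $M$ and $\widetilde M$. They are projective, and by the Hodge symmetry $h^{0,p}=h^{p,0}$ they have $\chi(\mathcal O)=1$. The Hirzebruch--Riemann--Roch theorem \cite{Hir} states that $\chi(\mathcal O)$ is the integral of the Todd class, so $\chi(\mathcal O_{\widetilde M})=\nu\,\chi(\mathcal O_M)$. Thus $\nu=1$, and Theorem \ref{thm-main} is proved. \qed

\section{Extensions}

The argument above needs only the positivity of the integral in (\ref{eq:avg}). For $2$-forms this holds under a weaker assumption, which gives the following result from Section 4 of \cite{NZ}.

\begin{proposition}\label{prop-two}
Let $(M^m,g)$ be a compact K\"ahler manifold. Assume that $\Ric^\perp$ has positive mean on the unit sphere of every complex $2$-plane in $T'M$. Then $h^{2,0}=0$, and $M$ is projective.
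\end{proposition}

\begin{proof}
Let $s\not\equiv0$ be a holomorphic $2$-form, and take $x_0$, $\beta$ and $\lambda_i$ as in Section 2. The matrix of $\beta$ is $2SS^*$, where $S=(s_{ij})$ is skew-symmetric. The nonzero singular values of such a matrix have even multiplicity \cite{Hua}. So we may assume that $\lambda_{2k-1}=\lambda_{2k}$ for $k\le r$, and $\lambda_i=0$ for $i>2r$. Then $X$ and $w$ are functions on $\mathbb C^{2r}$. Put
$$
\sigma(z)=(-\bar z_2,\bar z_1,\dots,-\bar z_{2r},\bar z_{2r-1}).
$$
For complex numbers $b,c$ with $|b|^2+|c|^2=1$, the real linear map $z\mapsto bz+c\,\sigma(z)$ preserves each $|z_{2k-1}|^2+|z_{2k}|^2$, hence it preserves $w\,d\mu$. It changes $X(z)$ into $bX(z)+cX(\sigma(z))$, where $X(z)$ and $X(\sigma(z))$ are orthogonal and of equal length. Averaging over $(b,c)\in\mathbb S^3$, we may replace $Q(X)$ in (\ref{eq:avg}) by $|X|^4$ times the mean of $\Ric^\perp$ over the plane spanned by these two vectors. The integral is therefore positive, which contradicts (\ref{eq:bochner}).
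\end{proof}

This also covers the other assumption considered in that section, namely $Q(E_1)+Q(E_2)>0$ for all unitary pairs, as one sees by averaging over the unitary bases of a plane. Ni \cite[Theorem 2.2]{Ni} proved the analogue of Proposition \ref{prop-two} for $p$-planes and $p$-forms. We do not reprove it for $p\ge3$.

Next we twist by a line bundle, as is done under other curvature conditions in \cite{Yang, DS}.

\begin{proposition}\label{prop-twist}
Let $(M^m,g)$ be a compact K\"ahler manifold with $\Ric^\perp\ge\kappa>0$. Let $L$ be a Hermitian holomorphic line bundle with $R^L_{v\bar v}\le b|v|^2$ for all $v\in T'M$, where $b\ge0$. Then $H^0(M,\Omega^{\otimes p}\otimes L)=0$ whenever $p\kappa>(m-1)b$.
\end{proposition}

\begin{proof}
Given a nonzero section, argue as in Section 2. The Bochner formula has the additional term $-R^L_{j\bar j}|s|^2$, so (\ref{eq:bochner}) becomes $\sum_i\lambda_iR_{i\bar ij\bar j}\le b/p$. The computation (\ref{eq:ric}), with $g$ in place of $\Ric$, shows that $2\int|X|^4w\,d\mu=1+A$. Also $a_i\ge\lambda_i/3$ gives $4A\ge1+A$. Hence by Lemma \ref{lemma-avg},
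$$
\kappa(1+A)\le\frac bp\,\big(m(1+A)-4A\big)\le\frac bp\,(m-1)(1+A),
$$
that is, $p\kappa\le(m-1)b$.
\end{proof}

\begin{corollary}[Zhang--Zhang \cite{ZZ2}]
A compact K\"ahler manifold with $\Ric^\perp>0$ is rationally connected.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main} there is an ample line bundle $L$ on $M$. Applying Proposition \ref{prop-twist} to its powers, we find $C>0$ such that $H^0(M,\Omega^{\otimes p}\otimes L^{k})=0$ for all positive integers $p,k$ with $p\ge Ck$. By the criterion of Campana, Demailly and Peternell \cite[Criterion 1.1]{CDP}, a projective manifold with this property is rationally connected.
\end{proof}

\end{document}
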